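\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[How far apart can curvature centroids be?]{How far apart can the curvature centroids of a convex body be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The curvature centroids $p_0,\dots,p_{n-1}$ of a convex body in $\R^n$ range from its Steiner point to the centroid of its boundary. We prove that for $j\le (n-1)/2$ the point $p_j$ and the centroid of the body differ, in any direction, by at most $1-\frac1{n-j}$ times the width in that direction, and that this constant is sharp. For $(n-1)/2<j\le n-2$ the best constant is strictly larger. The excess is exponentially small in $n-j$, and we find it up to an absolute factor. For the Steiner point and the centroid of the boundary the best constant is $1-\frac1{2(n-1)}$.
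\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a convex body in $\R^n$, $n\ge2$. We write $c(K)$ for its centroid and $w_K(u)$ for its width in the direction of a unit vector $u$. The boundary of $K$ carries the curvature measures $\Phi_j(K,\cdot)$, $0\le j\le n-1$, whose total masses are the intrinsic volumes $V_j(K)$. Their centers of mass
$$p_j(K)=\frac1{V_j(K)}\int x\,\Phi_j(K,dx)$$
are called the curvature centroids of $K$; see \cite[Sections 4.2 and 5.4]{Sch}. Thus $p_0(K)$ is the Steiner point, $p_{n-2}(K)$ is the centroid of the mean curvature, and $p_{n-1}(K)$ is the centroid of the boundary. We also set $p_n(K)=c(K)$.

Croft, Falconer, and Guy \cite[Problem A25]{CFG} ask how far apart various centers of a convex body can be, compared with quantities such as its width. We consider this problem for the points $p_0(K),\dots,p_n(K)$. For $0\le i<j\le n$, let $C_n(i,j)$ be the least number such that
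\begin{equation}\label{question}
|\langle p_i(K)-p_j(K),u\rangle|\le C_n(i,j)\,w_K(u)
\end{equation}
for all convex bodies $K\subset\R^n$ and all unit vectors $u$.

One of these constants is known. Myroshnychenko, Tatarko, and Yaskin \cite{MTY} found the sharp constant $D_n<0.202$ in the analogous inequality for the projection of the centroid onto a hyperplane and the centroid of the projection. Nazarov, Ryabogin, and Yaskin \cite{NRY} proved that $C_2(1,2)=1/6$ and conjectured that $C_n(n-1,n)=D_n$. This was recently confirmed by Myroshnychenko, Ryabogin, Tatarko, and Yaskin \cite{MRTY}. For the other pairs we know of no earlier bounds besides the trivial $C_n(i,j)\le1$ and the bound $C_n(j,n)\le 1-\frac1{n+1}$, which follows from Minkowski's theorem on the position of the centroid \cite[p.~58]{BF}.

In Section \ref{main} we compare the centroid with the remaining curvature centroids, and in Section \ref{other} we treat all other pairs. Our approach shares some tools with \cite{MTY}. There a body is compared with its projection by reducing it, through shaking and Schwarz symmetrization, to a concave profile, and then replacing this profile by a linear one that crosses it once. Here we compare $K$ with a $(j+1)$-dimensional projection, and that projection with a $j$-dimensional one. The two comparisons produce the numbers $n-j$ and $j+1$, and the answer depends on which is larger.

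\section{Main results}\label{main}

We write $P_F$ for the orthogonal projection onto a subspace $F$, $|A|$ for the volume of $A$ in the appropriate dimension, and $\E_A\varphi$ for the mean value of $\varphi$ over $A$. The $0$-dimensional volume of a point is $1$. Given $K$ and $u$, call
$$f(x)=\frac{\langle x,u\rangle-\min_{z\in K}\langle z,u\rangle}{w_K(u)}$$
the height of $x$. It takes values in $[0,1]$ on $K$, and changing the sign of $u$ turns $f$ into $1-f$. Hence $C_n(i,j)$ is the supremum of $f(p_i(K))-f(p_j(K))$.

If a nonempty compact convex set $A$ lies in a translate of a subspace $W\ne\{0\}$, then for almost every unit vector $\xi\in W$ the function $\langle\cdot,\xi\rangle$ attains its maximum on $A$ at a single point $x_A(\xi)$. The Steiner point is
\begin{equation}\label{steiner}
p_0(A)=\int_{S^{n-1}\cap W}\frac{x_A(\xi)+x_A(-\xi)}2\,d\xi,
\end{equation}
where $d\xi$ is the uniform probability measure; see \cite[Section 5.4]{Sch}.

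The plane is easy to handle. Let $a=x_K(-\xi)$ and $b=x_K(\xi)$. Every chord of $K$ orthogonal to $\xi$ meets $[a,b]$, so its midpoint has height at least $\frac12\min\{f(a),f(b)\}$. The same is then true of $c(K)$, and so $\frac12(f(a)+f(b))-f(c(K))\le\frac12$. Averaging over $\xi$ gives
$$|\langle p_0(K)-c(K),u\rangle|\le\frac12\,w_K(u).$$
The constant $1/2$ is approached by isosceles trapezoids whose acute angles tend to $0$ while the ratio of their bases tends to $1$.

In higher dimensions the answer changes when $j$ passes $(n-1)/2$.

\begin{theorem}\label{thm1}
Let $n\ge2$, $0\le j\le n-2$, and $m=n-j$.
\begin{enumerate}
\item[(i)] If $2j+1\le n$, then $C_n(j,n)=1-\dfrac1m$. In particular, the sharp constant for the Steiner point and the centroid is $1-\dfrac1n$.
\item[(ii)] If $2j+1>n$, then, with $\tau=\dfrac{2j+1-n}{j+1}$,
$$\frac{\tau^{j+2}}{4m^3}\le C_n(j,n)-\left(1-\frac1m\right)\le\frac{8\tau^{j+2}}{m^3}<\frac{8e^{-m}}{m^3}.$$
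\end{enumerate}
\end{theorem}

\begin{proof}
Steps 1--4 give the upper bounds, and Steps 5--6 give the examples.

\medskip

{\it Step 1 - Replacing $p_j$ by an average over a projection.}
For a subspace $F$ and $w\in P_FK$, put
$$f_F(w)=\max\{f(x):x\in K,\ P_Fx=w\}.$$
This is a concave function on $P_FK$ with values in $[0,1]$.

Let $E$ be a $j$-dimensional subspace and let $\xi\in E^\perp$ be a unit vector. Set $F=E+\R\xi$, $M=P_EK$, and $L=P_FK$. Over each $y\in M$ the body $L$ has a chord parallel to $\xi$. Let $\delta(y)\in[0,1]$ be the average of the values of $f_F$ at the two endpoints of this chord. We claim that
\begin{equation}\label{flag}
f(p_j(K))\le\sup_{E,\xi}\E_M\delta.
\end{equation}

Write $K_y=K\cap(y+E^\perp)$. The Crofton formula for curvature measures \cite[Theorem 4.4.5]{Sch} says that $\Phi_j(K,\cdot)$ is a constant multiple of $\int\int_{P_EK}\Phi_0(K_y,\cdot)\,dy\,dE$, where $dE$ is the invariant probability measure on the set of $j$-dimensional subspaces. Since each $\Phi_0(K_y,\cdot)$ has mass $1$,
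\begin{equation}\label{crofton}
f(p_j(K))=\frac{\int\int_{P_EK}f(p_0(K_y))\,dy\,dE}{\int|P_EK|\,dE}.
\end{equation}
This also holds for $j=n-1$, where it is the starting point of \cite{MRTY}. The points $x_{K_y}(\pm\xi)$ project to the endpoints of the chord of $L$ over $y$. By \eqref{steiner} with $W=E^\perp$, the number $f(p_0(K_y))$ is therefore at most the average of $\delta(y)$ over $\xi$. Now \eqref{flag} follows from \eqref{crofton} and Fubini's theorem.

\medskip

{\it Step 2 - Bounding the height of the centroid from below.}
We show that for every subspace $F$ of codimension $k\ge1$, with $L=P_FK$,
\begin{equation}\label{mink}
f(c(K))\ge\frac1{k+1}\left(\E_Lf_F^{k+1}\right)^{\frac1{k+1}}.
\end{equation}
For $F=\{0\}$ this is Minkowski's theorem. Applying that theorem to each fiber would give a mean of $f_F$ weighted by the volumes of the fibers. What we need is the unweighted mean in \eqref{mink}.

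We perform two Schwarz symmetrizations of the body under the graph of $f$, keeping track only of the profiles. For $w\in L$ and $0\le t\le f_F(w)$, let
$$R(w,t)=|\{x\in K:P_Fx=w,\ f(x)\ge t\}|^{1/k},$$
where the volume is $k$-dimensional. By the Brunn--Minkowski inequality $R$ is concave, so the set
$$\{(w,r,t):w\in L,\ 0\le t\le f_F(w),\ 0\le r\le R(w,t)\}$$
is convex. Let $\Psi(r,t)$ be the volume of its section with fixed $(r,t)$, divided by $|L|$. By the Brunn--Minkowski inequality again, $\Psi$ is a log-concave function on $\R^2$. It is supported in a bounded part of the first quadrant, and $\Psi(0,0)=1$. Fubini's theorem gives
\begin{align*}
\frac1{|L|}\int_Kf\,dx&=\int_0^\infty\!\!\int_0^\infty kr^{k-1}\Psi(r,t)\,dr\,dt,\\
\E_LR(\cdot,0)^{k+1}&=(k+1)\int_0^\infty r^k\Psi(r,0)\,dr=:r_0^{k+1},\\
\E_Lf_F^{k+1}&=(k+1)\int_0^\infty t^k\Psi(0,t)\,dt=:t_0^{k+1}.
\end{align*}

It remains to bound the first integral by the other two. This is an inequality of functional Rogers--Shephard type; cf.\ \cite{AAGJV}. By a theorem of Ball \cite{Ba} (see \cite[Theorem 2.5.5]{BGVV} for functions that are not even), if $\Psi$ is log-concave and $\Psi(0)=1$, then
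$$v\mapsto\left((k+1)\int_0^\infty s^k\Psi(sv)\,ds\right)^{\frac1{k+1}}$$
is the radial function of a convex set $B$. In our case $B$ lies in the first quadrant and contains the triangle with vertices $(0,0)$, $(r_0,0)$, $(0,t_0)$. Passing to polar coordinates, we get
$$\int_0^\infty\!\!\int_0^\infty kr^{k-1}\Psi(r,t)\,dr\,dt=\iint_Bkr^{k-1}\,dr\,dt\ge\frac{r_0^k\,t_0}{k+1}.$$
By H\"older's inequality, $r_0^k\ge\E_LR(\cdot,0)^k=|K|/|L|$. Hence $\int_Kf\,dx\ge|K|\,t_0/(k+1)$, which is \eqref{mink}.

\medskip

{\it Step 3 - Comparing a concave function with a linear one.}
Let $M$ be a compact convex set of dimension $N-1\ge0$, and let $h\ge0$ be a concave function on $M$ with $\E_Mh=1$. Then, for every $\mu\ge0$,
\begin{align}
\E_M(h-\mu)_+&\le\left(1-\frac\mu N\right)_+^N,\label{tail1}\\
\E_M(h-\mu)_+^2&\le\frac{2N}{N+1}\left(1-\frac\mu N\right)_+^{N+1}.\label{tail2}
\end{align}
These are forms of Berwald's inequality \cite{Be}, and we recall the proof. The case $N=1$ is trivial. For $N\ge2$ put
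$$H(t)=\frac{|\{h>t\}|}{|M|},\qquad H_0(t)=\left(1-\frac tN\right)_+^{N-1}.$$
Both functions equal $1$ at $0$ and have integral $1$ over $[0,\infty)$. Since $H^{1/(N-1)}$ is concave on $[0,\sup h)$, the inequality $H(t)>H_0(t)$ implies that $H>H_0$ on $(0,t)$. Thus $H-H_0$ changes sign at most once, from plus to minus, and so $\int_\mu^\infty H\le\int_\mu^\infty H_0$. This is \eqref{tail1}. Integrating it in $\mu$ gives \eqref{tail2}.

Both inequalities are equalities for all $\mu$ when $M$ is a simplex and $h/N$ is one of its barycentric coordinates, because then $H=H_0$.

\medskip

{\it Step 4 - Proving the upper bounds.}
Fix $E$ and $\xi$ as in Step 1, and write $\E=\E_M$ and $N=j+1$. Let $h(y)$ be the length of the chord of $L$ over $y$, normalized so that $\E h=1$. Then $h$ is concave. By the concavity of $f_F$ and Jensen's inequality, the mean of $f_F^m$ over this chord is at least $\delta(y)^m$. The codimension of $F$ is $m-1$, so \eqref{mink} yields
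\begin{equation}\label{lowerc}
f(c(K))\ge\frac1m\big(\E(h\delta^m)\big)^{1/m}.
\end{equation}
By \eqref{flag}, it is enough to bound $\E\delta-f(c(K))$.

In case (i) we have $N\le m$, and \eqref{tail1} shows that $h\le m$ almost everywhere. By \eqref{lowerc} and Jensen's inequality, $f(c(K))\ge\frac1m\E(h\delta)$. Since $\delta\le1$,
$$\E\delta-f(c(K))\le\E\left(\delta\Big(1-\frac hm\Big)\right)\le\E\Big(1-\frac hm\Big)=1-\frac1m.$$

In case (ii) we have $N>m\ge2$ and $\tau=1-m/N$. Now $h$ may exceed $m$, and we truncate it at the level $\mu=m(1-2\tau^N)$. The inequality $-\ln(1-x)\ge\frac{2x}{2-x}$ gives
$$-\ln\tau\ge\frac{2m}{2N-m}\ge\frac m{N-1},$$
that is, $\tau^{N-1}\le e^{-m}$. This proves the last inequality in (ii). It also gives $\mu\ge(1-2e^{-2})m$, so that $\mu^2\ge0.53\,m^2$, and $2m\tau^{N-1}\le4e^{-2}<0.55$. Therefore
$$1-\frac\mu N=\tau\left(1+\frac{2m\tau^{N-1}}N\right)\le\tau e^{0.55/N}.$$
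Since $N\ge3$, it follows from \eqref{tail1} and \eqref{tail2} that
\begin{equation}\label{tails}
\E(h-\mu)_+\le2\tau^N,\qquad\E(h-\mu)_+^2\le4.2\,\tau^{N+1}.
\end{equation}

Let $q=\min\{1,\mu/h\}$ and $p=\frac m{m-1}\in(1,2]$, and put
$$a=\E(hq)=1-\E(h-\mu)_+,\qquad A=\big(\E(hq^p)\big)^{1/p}.$$
By \eqref{tails} and Jensen's inequality, $hq\le\mu\le ma\le mA$. By \eqref{lowerc} and H\"older's inequality, $f(c(K))\ge\E(hq\delta)/(mA)$. Consequently,
\begin{equation}\label{dual}
\E\delta-f(c(K))\le\E\left(\delta\Big(1-\frac{hq}{mA}\Big)\right)\le1-\frac a{mA}\le1-\frac1m+\frac{A-a}\mu.
\end{equation}
To estimate $A-a$ we use Bernoulli's inequality twice:
$$q^p\le q\big(1-(p-1)(1-q)\big)=1-p(1-q)+(p-1)(1-q)^2,$$
and then
$$A\le1+\frac{A^p-1}p\le a+\frac1m\E\big(h(1-q)^2\big)\le a+\frac{\E(h-\mu)_+^2}{m\mu}.$$
By \eqref{tails}, the last term in \eqref{dual} is at most
$$\frac{4.2\,\tau^{N+1}}{m\mu^2}\le\frac{4.2\,\tau^{N+1}}{0.53\,m^3}<\frac{8\tau^{j+2}}{m^3}.$$

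\medskip

{\it Step 5 - Locating the curvature of a flattened polytope.}
Let $Q\subset\R^n$ be a polytope with non-empty interior. Identify $\R^l$ with the span of $e_1,\dots,e_l$, and let $\pi_l$ be the projection onto it. For $0<\eta<1$ let $T_\eta$ be the diagonal matrix with entries $\eta^{\alpha_1},\dots,\eta^{\alpha_n}$, where the exponents are integers with
$$\alpha_1\le\dots\le\alpha_j<\alpha_{j+1}<\dots<\alpha_n.$$
Define a probability measure on $Q$ by $\nu_\eta(S)=\Phi_j(T_\eta Q,T_\eta S)/V_j(T_\eta Q)$.

The measure $\Phi_j$ of a polytope is the sum of the $j$-dimensional Lebesgue measures on its $j$-faces, each multiplied by the external angle $\gamma$ of the face \cite[Section 4.2]{Sch}. Let $S$ be a Borel subset of a $j$-face $G$ of $Q$, and let $\beta=\alpha_1+\dots+\alpha_j$. By the Cauchy--Binet formula, $\eta^{-\beta}|T_\eta S|\to|\pi_jS|$ as $\eta\to0$. Projections do not increase $V_j$, so $V_j(T_\eta Q)\ge\eta^\beta|\pi_jQ|$. Hence
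\begin{equation}\label{mass}
\limsup_{\eta\to0}\nu_\eta(S)\le\frac{|\pi_jS|}{|\pi_jQ|}\,\limsup_{\eta\to0}\gamma(T_\eta G,T_\eta Q).
\end{equation}

Call $G$ {\it essential} if $|\pi_jG|>0$ and the normal cone of $G$ contains a nonzero vector of $\R^{j+1}$. We claim that $\nu_\eta(G)\to0$ for every $j$-face that is not essential. If $|\pi_jG|=0$, this is clear from \eqref{mass}. Otherwise the normal cone of $G$ meets $\R^{j+1}$ only at the origin, so there is a constant $C$ such that $|\pi_{j+1}v|\le C|v-\pi_{j+1}v|$ on it. The normal cone of $T_\eta G$ is its image under $T_\eta^{-1}$, and on this image $|\pi_{j+1}v|\le C\eta|v|$. The span of the image has dimension $n-j$, so it contains a unit vector $e\in\R^{j+1}$. The cone therefore lies in the set $\{|\langle v,e\rangle|\le C\eta|v|\}$ of its own span. Its solid angle tends to $0$, which proves the claim.

If $G$ is essential and $v\in\R^{j+1}$ is a nonzero normal vector of $G$, then $v_{j+1}\ne0$, because $|\pi_jG|>0$. Thus every point of an essential face maximizes or minimizes $x_{j+1}$ among the points of $Q$ with the same first $j$ coordinates.

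\medskip

{\it Step 6 - Constructing the examples.}
In case (i) let $M=[-1,1]^j$, $h=1$, and $g=0$. In case (ii) let $M$ be the convex hull of $0,e_1,\dots,e_j$, and let
$$h(y)=Ny_1,\qquad g=\lambda(h-m)_+,\qquad\lambda=\frac3{8m^2}.$$
In both cases $h$ is affine, $\E h=1$, $g$ is convex, and $0\le g\le h$. Write $x=(y,t,z,s)\in\R^j\times\R\times\R^{m-2}\times\R$. For $0\le\varepsilon<1$ let $Q_\varepsilon$ be the polytope given by
$$y\in M,\qquad s\ge0,\qquad s+\sum_{l=1}^{m-2}|z_l|\le1-g(y),\qquad|t|\le h(y)-\varepsilon(1-s).$$
Its projection onto $\R^j$ is $M'=\{y\in M:g(y)\le1\}$, and $s$ ranges over $[0,1]$ on it. We take $K=T_\eta Q_\varepsilon$ with the exponents $(0,\dots,0,1,2,\dots,m)$, and $u=e_n$. The height of $T_\eta x$ is then the coordinate $s$ of $x$.

Let $\varepsilon>0$. For fixed $y$, the extreme values of $t$ on $Q_\varepsilon$ occur only when $s=1-g(y)$. By Step 5, the $\nu_\eta$-measure of the set $\{s\ne1-g(y)\}$ tends to $0$. Moreover, $T_\eta Q_\varepsilon\to M'$ as $\eta\to0$. Curvature measures are weakly continuous \cite[Section 4.2]{Sch}, so the distribution of $y$ under $\nu_\eta$ tends to the uniform distribution on $M'$. Thus
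\begin{equation}\label{pjlimit}
\lim_{\eta\to0}f(p_j(K))=\E_{M'}(1-g)\ge1-\E g.
\end{equation}

The height of $c(K)$ does not depend on $\eta$. As $\varepsilon\to0$ it tends to the last coordinate $s_0$ of $c(Q_0)$. The section of $Q_0$ with fixed $(y,t)$ is an $(m-1)$-dimensional cone of height $1-g(y)$, whose volume is proportional to $(1-g(y))^{m-1}$. Therefore
$$ms_0=\frac{\E\big(h(1-g)_+^m\big)}{\E\big(h(1-g)_+^{m-1}\big)}=1-\frac{\E\big(hg(1-g)_+^{m-1}\big)}{\E\big(h(1-g)_+^{m-1}\big)}\le1-\E(hg)+(m-1)\E(hg^2).$$
Here we used that the denominator is at most $1$ and that $(1-g)_+^{m-1}\ge1-(m-1)g$. Together with \eqref{pjlimit} this gives
\begin{equation}\label{example}
C_n(j,n)\ge1-\frac1m+\frac1m\Big(\E\big((h-m)g\big)-(m-1)\E(hg^2)\Big).
\end{equation}
In case (i) we have $g=0$, and the proof is complete.

In case (ii) put $S_l=\E(h-m)_+^l$. The equality case in Step 3 and one more integration give
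$$S_2=\frac{2N}{N+1}\tau^{N+1}\ge\frac32\tau^{N+1},\qquad S_3=\frac{6N^2}{(N+1)(N+2)}\tau^{N+2}\le3S_2.$$
We have $\E((h-m)g)=\lambda S_2$ and $\E(hg^2)=\lambda^2(mS_2+S_3)\le\lambda^2(m+3)S_2$. Since $(m-1)(m+3)\le\frac43m^2$, the last term in \eqref{example} is at least
$$\frac{S_2}m\left(\lambda-\frac43m^2\lambda^2\right)=\frac{3S_2}{16m^3}\ge\frac{\tau^{j+2}}{4m^3}.$$
This is the lower bound in (ii).
\end{proof}

The examples in case (i) are symmetric about the $x_n$-axis, so both $p_j(K)$ and $c(K)$ lie on this axis. The constant $1-\frac1m$ is therefore sharp even if, as in \cite{MTY}, the vector $u$ is required to be parallel to the segment joining the two points.

\section{Other pairs of curvature centroids}\label{other}

We now turn to the pairs that do not contain $c(K)$.

\begin{theorem}\label{thm2}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] For the Steiner point and the centroid of the boundary,
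$$C_n(0,n-1)=1-\frac1{2(n-1)}.$$
\item[(ii)] If $1\le j\le n-2$ and $m=n-j$, then
$$1-\frac1{2(m-1)}\le C_n(j,n-1)\le1-\frac1{2(m+1)}.$$
\item[(iii)] If $0\le i<j\le n-2$, then $C_n(i,j)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta$ be a unit vector with $\langle\theta,u\rangle>0$. For $y\in M=P_{\theta^\perp}K$, let $f_-(y)\le f_+(y)$ be the heights of the endpoints of the chord $K\cap(y+\R\theta)$. By \eqref{crofton}, $f(p_{n-1}(K))$ is a weighted average over $\theta$ of the numbers $\frac12\E_M(f_++f_-)$.

\medskip

{\it Step 1 - The upper bound in (i).}
Let $a=x_K(-\xi)$, $b=x_K(\xi)$, and $\rho=\min\{f(a),f(b)\}$. We claim that
\begin{equation}\label{bdry}
\E_M(f_++f_-)\ge\frac\rho{n-1}
\end{equation}
whenever $\langle\theta,\xi\rangle\ne0$. Changing the sign of $\xi$, we may assume that $\langle\theta,\xi\rangle>0$. Replace $K$ by the convex body
$$\{x-t\theta:x\in K,\ t\ge0\}\cap\{f\ge0\}\cap\{x:\langle x-a,\xi\rangle\ge0\}.$$
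This keeps $M$ and $f_+$, does not increase $f_-$, and keeps $a$ and $b$ as points where $\langle\cdot,\xi\rangle$ is smallest and largest. Now $M=M_0\cup M_1$, where $M_0$ and $M_1$ are the projections of the faces of $K$ in the hyperplanes $\{f=0\}$ and $a+\xi^\perp$.

On the convex set $M_1$ the function $f_-$ is affine and non-negative, and it takes the value $f(a)$. Minkowski's theorem in dimension $n-1$ gives
$$\int_{M_1}f_-\,dy\ge\frac\rho n|M_1|.$$

Next, measure volume in the affine coordinates $(P_{\theta^\perp}x,f(x))$, so that $|K|=\int_M(f_+-f_-)\,dy$. For $x\in K$ let $\sigma(x)$ be the point of $[a,b]$ with $\langle\sigma(x),\xi\rangle=\langle x,\xi\rangle$. For $0<r<1$ the affine map $x\mapsto(1-r)x+r\sigma(x)$ has Jacobian $(1-r)^{n-1}$ and sends $K$ into $K\cap\{f\ge r\rho\}$. Hence
$$\int_{M_0}\min\{f_+,r\rho\}\,dy\le|K\cap\{f<r\rho\}|\le(n-1)r|K|.$$
Since $f_+>0$ in the interior of $M$, dividing by $r$ and letting $r\to0$ gives $\rho|M_0|\le(n-1)|K|$. Therefore
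$$\int_M(f_++f_-)\,dy=|K|+2\int_Mf_-\,dy\ge\frac{\rho|M_0|}{n-1}+\frac{2\rho|M_1|}n\ge\frac{\rho|M|}{n-1},$$
which is \eqref{bdry}.

Returning to the original body and averaging over $\theta$, we obtain
$$\frac{f(a)+f(b)}2-f(p_{n-1}(K))\le\frac{1+\rho}2-\frac\rho{2(n-1)}\le1-\frac1{2(n-1)}.$$
It remains to average over $\xi$ and use \eqref{steiner}.

\medskip

{\it Step 2 - The upper bound in (ii).}
In \eqref{crofton} we have $f(p_0(K_y))\le f_E(y)$. Applying \eqref{mink} to $E$, whose codimension is $m$, we get $f(p_j(K))\le(m+1)f(c(K))$. It is thus enough to prove that $f(c(K))\le2f(p_{n-1}(K))$, because then
$$f(p_j(K))-f(p_{n-1}(K))\le\left(1-\frac1{2(m+1)}\right)f(p_j(K)).$$

Write $\E=\E_M$ and $h=f_+-f_-$. Since $f(c(K))=\E(f_+^2-f_-^2)/(2\E h)$, it suffices to check that
\begin{equation}\label{quad}
\E f_+^2-\E f_-^2\le2(\E f_+)^2-2(\E f_-)^2.
\end{equation}
The functions $f_+$ and $h$ are concave, so \eqref{tail2} with $\mu=0$ gives $\E f_+^2\le2(\E f_+)^2$ and $\E h^2\le2(\E h)^2$. If $\E f_-^2\ge2(\E f_-)^2$, then \eqref{quad} follows from the first of these bounds. Otherwise the Cauchy--Schwarz inequality gives $\E(hf_-)\le2\,\E h\,\E f_-$, and \eqref{quad} follows from the identity $f_+^2-f_-^2=h^2+2hf_-$.

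\medskip

{\it Step 3 - The lower bounds in (i) and (ii).}
Let $0\le j\le n-2$, and take the bodies $K=T_\eta Q_\varepsilon$ from the proof of Theorem \ref{thm1}, built over the cube $[-1,1]^j$ with $h=1$ and $g=0$. By \eqref{pjlimit}, $f(p_j(K))\to1$ as $\eta\to0$. After a common normalization, the area of each facet of $K$ tends to the area of the projection onto $e_n^\perp$ of the corresponding facet of $Q_\varepsilon$. So $f(p_{n-1}(K))$ tends to the mean, over $P_{e_n^\perp}Q_\varepsilon$, of the heights of the midpoints of the chords parallel to $e_n$. As $\varepsilon\to0$, this tends to the mean of $\frac12(1-\sum|z_l|)$ over the $(m-2)$-dimensional cross-polytope, which is $\frac1{2(m-1)}$.

\medskip

{\it Step 4 - Proving (iii).}
Let $u=e_n$ and $K=T_\eta Q$, where the exponents are $(1,2,\dots,n)$ and $Q$ is the convex hull of
$$X=[-1,1]^{i+1}\times\{0\}^{n-i-2}\times\{1\}\quad\text{and}\quad Y=[\varepsilon-1,1-\varepsilon]^{i+1}\times[-1,1]^{n-i-2}\times\{0\}.$$
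Step 5 of the proof of Theorem \ref{thm1} applies to both $i$ and $j$. A face of $Q$ with a nonzero normal vector in $\R^{i+1}$ lies in $X$. Hence $f(p_i(K))\to1$ as $\eta\to0$.

Since $i+2\le j+1\le n-1$, we have $|x_{j+1}|\le1-x_n$ on $Q$. A point of an essential $j$-face that lies over $\pi_jY$ has $|x_{j+1}|=1$, and so $x_n=0$. Also $|\pi_jQ\setminus\pi_jY|=O(\varepsilon)$, and the number of faces of $Q$ is bounded in terms of $n$. By \eqref{mass}, $\limsup_{\eta\to0}f(p_j(K))=O(\varepsilon)$. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

Together with \cite{NRY} and \cite{MRTY}, Theorems \ref{thm1} and \ref{thm2} give the sharp constants in \eqref{question}, in every dimension, for any two of the Steiner point, the centroid of the boundary, and the centroid of the body. We do not know the exact values in part (ii) of either theorem. All the upper bounds remain valid with the diameter in place of the width, but our examples do not show that they are sharp in that form.

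\begin{thebibliography}{AAGJV}

\bibitem[AAGJV]{AAGJV} D.~Alonso-Guti\'errez, S.~Artstein-Avidan, B.~Gonz\'alez Merino, C.~H.~Jim\'enez, and R.~Villa, {\it Rogers--Shephard and local Loomis--Whitney type inequalities}, Math. Ann. {\bf 374} (2019), 1719--1771.

\bibitem[Ba]{Ba} K.~Ball, {\it Logarithmically concave functions and sections of convex sets in $\R^n$}, Studia Math. {\bf 88} (1988), 69--84.

\bibitem[Be]{Be} L.~Berwald, {\it Verallgemeinerung eines Mittelwertsatzes von J.~Favard f\"ur positive konkave Funktionen}, Acta Math. {\bf 79} (1947), 17--37.

\bibitem[BF]{BF} T.~Bonnesen and W.~Fenchel, {\it Theory of convex bodies}, BCS Associates, Moscow, ID, 1987.

\bibitem[BGVV]{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas, and B.-H.~Vritsiou, {\it Geometry of isotropic convex bodies}, Amer. Math. Soc., Providence, RI, 2014.

\bibitem[CFG]{CFG} H.~T.~Croft, K.~J.~Falconer, and R.~K.~Guy, {\it Unsolved problems in geometry}, Springer, New York, 1991.

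\bibitem[MRTY]{MRTY} S.~Myroshnychenko, D.~Ryabogin, K.~Tatarko, and V.~Yaskin, {\it The sharp bound on the distance between the centers of mass of a convex body and its boundary}, arXiv:2611.11635.

\bibitem[MTY]{MTY} S.~Myroshnychenko, K.~Tatarko, and V.~Yaskin, {\it How far apart can the projection of the centroid of a convex body and the centroid of its projection be?}, arXiv:2212.14456.

\bibitem[NRY]{NRY} F.~Nazarov, D.~Ryabogin, and V.~Yaskin, {\it On the maximal distance between the centers of mass of a planar convex body and its boundary}, arXiv:2305.15646.

\bibitem[Sch]{Sch} R.~Schneider, {\it Convex bodies: the Brunn--Minkowski theory}, second expanded edition, Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
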